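# Many-Body Fidelity of an Adiabatic Entanglement Protocol for an Ion-Controlled Bosonic Josephson Junction

Claude

*Autonomous unpublished manuscript*

## Abstract

We study $N$ interacting bosons in a double well whose tunneling depends on the spin of a trapped ion. Simulations of this junction [J. M. Schurer *et al.*, Phys. Rev. A **93**, 063602 (2016); M. R. Ebgha *et al.*, Phys. Rev. A **100**, 033616 (2019)] found that ion and condensate can be entangled with one-body fidelities above 93% and 99%, respectively. A fixed one-body error, however, makes the overlap of the $N$-particle states vanish for large condensates. We introduce a closed adiabatic loop in well separation and bias for which this overlap tends to one. For a weak link, fixed mean-field coupling and short-ranged spin dependence, we prove that the many-body infidelity is $O(N^{-1}\ln^6N)$ after a time $O(\ln^3N)$. The proof treats the continuum Schrödinger equation with contact interactions and retains all orbitals and correlations. The same loop works over a finite relative range of atom numbers, and an arbitrarily weak spin dependence of the tunneling suffices.

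## I. Introduction

Hybrid systems of atoms and ions combine a well-controlled qubit with a quantum gas [1]. They offer a route to a single impurity that switches the motion of many atoms [2]. Gerritsma *et al.* [3] proposed to place an ion in the weak link of a bosonic Josephson junction (BJJ). One spin state puts the junction in the tunneling regime (TR) and the other in the self-trapping regime (STR) [4]. If the wells are brought together for half a tunneling period, a spin superposition should evolve into $|\psi_R\rangle|\uparrow\rangle+|\psi_L\rangle|\downarrow\rangle$, with all atoms on the right or all on the left.

Schurer *et al.* [5] tested this proposal in correlated many-body simulations. For $N=10$ they obtained fidelities above 93% in the TR and 97% in the STR, with similar behavior up to $N=100$. Ebgha *et al.* [6] exceeded 99% for $N=50$ in Gross-Pitaevskii (GP) theory by adjusting the timing and the well separation, and went on to include temperature and ion motion. These figures refer to one-body density matrices and bound the overlap of the many-body states only from above. For product states, an orbital overlap of 0.93 gives an overlap of 0.48 at $N=10$, and 0.99 gives 0.61 at $N=50$.

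In the present work we show that the entangled state can be prepared with a *many-body* fidelity that tends to one as $N$ grows. We replace the timed oscillation by a slow loop in separation and bias. The loop passes around the self-trapping bifurcation for one spin state and stays inside the bistable region for the other. The final position of the condensate is then fixed by the shape of the loop, and the correlations created along the way unwind at its end.

The mean-field hysteresis that we use is known from nonlinear Landau-Zener theory [7,8] and from adiabatic transport in double wells [9]. Adiabatic entanglement of one spin with many particles has been studied in a central-spin model [10], and conditional adiabatic transport in superconducting circuits [11]. The nonlinear adiabatic theorems of Ref. [12] concern mean-field equations. Norm approximations of the $N$-body dynamics generally have errors that grow exponentially in time [13], while linear growth was recently obtained for a stationary homogeneous gas [14]. Here we need such a linear bound for a driven, excited condensate with contact interactions, and we derive it.

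The paper proceeds as follows. Section II introduces the model and the correlated states used in the analysis. Section III determines the stationary states followed for each spin. The protocol and our main result, Eq. (15), are presented in Sec. IV. Section V addresses readout and limitations, and Sec. VI concludes. The appendices contain the derivations.

## II. Model and Theoretical Approach

### A. Model System

We use the atom-ion units of Ref. [5], with $\hbar=1$, and a static ion at $z=0$. For ion spin $s=\uparrow,\downarrow$ the Hamiltonian is

$$
\hat H_s=\sum_{i=1}^N h_s^{(i)}+g\sum_{i<j}\delta(z_i-z_j),\qquad g>0, \tag{1}
$$

$$
h_s(q,\varepsilon)=-\partial_z^2+V_w(z+q)+V_w(z-q)+V_s(z)+\varepsilon\,w_q(z). \tag{2}
$$

In place of the quartic trap of Ref. [5] we take two Gaussian wells $V_w(z)=-De^{-z^2/\ell^2}$, which keep their shape when separated. One well has the ground state $\phi$, with energy $E_0=-p^2$ and tail $\phi\simeq Ze^{-p|z|}$. The bias is a depth imbalance,

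$$w_q(z)=\frac{V_w(z+q)-V_w(z-q)}{2\langle\phi|V_w|\phi\rangle},$$

so that $\varepsilon>0$ raises the left well.

The ion potentials $V_s$ may be any bounded even functions that decay as $O(z^{-4})$. This includes the model of Refs. [5,6],

$$
V_s(z)=3\omega_s e^{-\gamma_sz^2}-\frac1{z^4+1/\omega_s}, \tag{3}
$$

with $(\omega_\uparrow,\gamma_\uparrow)=(29,40\sqrt{290})$ and $(\omega_\downarrow,\gamma_\downarrow)=(80,4\sqrt{800})$.

At zero bias the two levels near $E_0$ are split by $2J_s(q)$. Appendix A shows that

$$
J_s(q)=2pZ^2\,\mathcal T_s\,e^{-2pq}\,[1+o(1)],\qquad q\to\infty, \tag{4}
$$

where $\mathcal T_s$ is the transmission amplitude of $V_s$ continued to the energy $E_0$. We impose two conditions, both on the single-particle problem.

**(i) No resonance.** For each $s$, $E+E'\neq2E_0$ whenever $E$ is a bound level of $-\partial_z^2+V_s$ and $E'$ lies in the spectrum of $-\partial_z^2+V_s$ or $-\partial_z^2+V_w$.

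**(ii) Spin-dependent tunneling.** $\kappa\equiv|\mathcal T_\downarrow/\mathcal T_\uparrow|<1$.

Condition (i) holds whenever $E_0$ lies below all ion levels. Moreover, $1/\mathcal T_s=1+(2p)^{-1}\int V_s\,dz+O(p^{-2})$ at large $p$. Both conditions therefore hold for all sufficiently deep wells if $\int V_\uparrow<\int V_\downarrow$. For Eq. (3),

$$\int V_s\,dz=3\omega_s\sqrt{\pi/\gamma_s}-\pi\omega_s^{3/4}/\sqrt2,$$

which is about $-21.9$ for $\uparrow$ and $-19.4$ for $\downarrow$. These potentials are thus covered.

As in Ref. [5], $N$ is increased at fixed mean-field coupling. We write

$$
\lambda=g(N-1),\qquad \chi=\lambda\int\phi^4dz,\qquad \Lambda_s=\frac{\chi}{2|J_s(q_{\min})|},
$$

where $q_{\min}$ is the smallest value of $q$ in the protocol.

### B. Theoretical Approach

We first explain why a one-body fidelity is insufficient. Let a state $\Psi$ have a fraction $1-x$ of its atoms in an orbital $u$, and let the target $\Psi_G$ have a fraction $1-y$ in an orbital $v$. Put $f=|\langle u|v\rangle|^2$, $O=|v\rangle\langle v|-f$ and $\bar O=N^{-1}\sum_iO_i$.

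The operator $1-f-\bar O$ lies between 0 and 1 and has mean $y$ in $\Psi_G$. Hence $\|(1-f-\bar O)\Psi_G\|\le\sqrt y$. Since $\langle u|O|u\rangle=0$ and $\|O\|\le1$, we also have

$$\|\bar O\Psi\|^2\le N^{-1}+|\langle\Psi|O_1O_2|\Psi\rangle|\le N^{-1}+2\sqrt x.$$

Together these give

$$
(1-f)\,|\langle\Psi_G|\Psi\rangle|\le\sqrt y+\big(N^{-1}+2\sqrt x\big)^{1/2}. \tag{5}
$$

If the depletions vanish at large $N$ while $f$ stays a fixed distance below one, the many-body overlap tends to zero. A successful protocol must therefore become more accurate as $N$ grows. It must also reproduce the pair correlations, which affect the overlap at order $N^0$.

To describe these correlations, let $Q=1-|u\rangle\langle u|$ and split the field operator as $u(z)\hat a+\hat b(z)$, with $\hat b$ acting on the range of $Q$. For a symmetric kernel $K=(Q\otimes Q)K$ of operator norm below one, define [13,15]

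$$
\Phi=e^{\frac12\iint K\hat b^\dagger\hat b^\dagger}|0\rangle,\qquad
\Psi_N[u,K]\propto\sum_{n\le N}\frac{(\hat a^\dagger)^{N-n}}{\sqrt{(N-n)!}}\,\Phi_n . \tag{6}
$$

Here $\Phi_n$ is the $n$-particle component of $\Phi$, and $\Psi_N$ is normalized. We use these states only for comparison with the exact solution.

For time-dependent $u$ and $K$, introduce

$$
\mu=\langle u|(h+\lambda|u|^2-i\partial_t)u\rangle,\qquad A=Q(h+2\lambda|u|^2-\mu)Q,
$$

and the operator $B$ with kernel $\lambda(Q\otimes Q)[u(z)^2\delta(z-z')]$. The residuals of the GP and Bogoliubov equations are

$$
\begin{aligned}
r_1&=Q(h+\lambda|u|^2-i\partial_t)u,\\
r_2&=AK+KA^{\mathsf T}+B+K\bar BK-i(Q\otimes Q)\partial_tK .
\end{aligned}\tag{7}
$$

A *branch* is a continuous family of real solutions $(u_0,K_0)$ of $r_1=r_2=0$ along the control path, with the time derivatives omitted. We call it *regular* if, uniformly along the path, $u_0$ and $K_0$ are bounded in the Sobolev space $H^1$, the operator norm of $K_0$ is bounded away from one, and the maps

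$$
A\pm B,\qquad X\mapsto AX+XA+XBK_0+K_0BX \tag{8}
$$

have bounded inverses from $H^{-1}$ to $H^1$. They act on the range of $Q$ and on symmetric kernels in the range of $Q\otimes Q$, respectively. Regularity allows negative excitation energies, which do occur for the states we follow.

## III. Adiabatic Tunneling Dynamics

Without interactions, a slow sweep of the bias through zero moves the atoms to the other well for either spin. The spin selectivity must therefore come from the interaction. We identify the mechanism in the two-mode GP equation and then extend it to the full problem.

Choose the sign of the right-well orbital so that $J\ge0$, and write the left and right amplitudes as $(\cos\frac\theta2,-\sin\frac\theta2)$. Up to a constant, the mean-field Hamiltonian is $-J\sigma_x+\frac12(\varepsilon+\chi\cos\theta)\sigma_z$. The amplitudes form its upper eigenvector if

$$
\Omega\sin\theta=2J,\qquad\Omega\cos\theta=\varepsilon+\chi\cos\theta,\qquad\Omega>0 . \tag{9}
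$$

The operators $A$ and $B$ reduce to the numbers $B_0=\frac\chi2\sin^2\theta$ and $A_0=B_0-\Omega$. The squared Bogoliubov frequency is

$$
A_0^2-B_0^2=\Omega\,(\Omega-\chi\sin^2\theta). \tag{10}
$$

For $J>0$, Eq. (9) is equivalent to

$$
\varepsilon=\mathcal E(\theta)\equiv2J\cot\theta-\chi\cos\theta,\qquad
\mathcal E'(\theta)=-\frac{2J-\chi\sin^3\theta}{\sin^2\theta},
$$

and the expression (10) is positive exactly where $\mathcal E'<0$. There are three regions with a smooth solution of nonzero real frequency.

(a) *Biased wells.* For $\varepsilon>0$ and any $J\ge0$, the equation $2J=\varepsilon\tan\theta+\chi\sin\theta$ has exactly one root in $[0,\pi/2)$. It has $\Omega=\chi+\varepsilon/\cos\theta>\chi$. For $\varepsilon<0$ there is the mirror solution, $\theta\to\pi-\theta$.

(b) *Strong tunneling.* For $2J>\chi$, the function $\mathcal E$ decreases strictly on $(0,\pi)$. The root is unique for every $\varepsilon$ and connects the two solutions of (a).

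(c) *Bistability.* Suppose that

$$
(2J)^{2/3}+|\varepsilon|^{2/3}<\chi^{2/3}, \tag{11}
$$

which is the known hysteresis region [7]. Define $\theta_*<\pi/2$ by $\sin^3\theta_*=2J/\chi$. On $(0,\theta_*)$ the function $\mathcal E$ decreases from $+\infty$ to $-\chi\cos^3\theta_*$, and the latter value is below $-|\varepsilon|$ by Eq. (11). There is thus exactly one root in this interval. It describes atoms trapped on the left, coincides with (a) for $\varepsilon>0$, and tends to $\theta=0$, $\Omega=\chi+\varepsilon>0$ as $J\to0$. Its mirror image describes atoms trapped on the right.

A path that stays in region (c) keeps the condensate on the left. A path that leaves (c) at positive bias, crosses $\varepsilon=0$ in region (b) and returns at negative bias carries it to the right. Since $|J_\uparrow|>|J_\downarrow|$, one motion of the trap can realize both paths.

Appendix B proves that, for large $q_{\min}$, these solutions extend to regular branches of the full equations (7). The extension includes the higher well states, the continuum and the bound states of the ion.

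## IV. The Entanglement Protocol

The controls $(q,\varepsilon)$ run once around a rectangle:

$$
(q_0,0)\to(q_0,\varepsilon_0)\to(q_{\min},\varepsilon_0)\to(q_{\min},-\varepsilon_0)\to(q_0,-\varepsilon_0)\to(q_0,0). \tag{12}
$$

Each change of bias lasts a time $\tau$ and each change of separation a time $q_0\tau$. The total duration is $T=(2q_0+3)\tau$. Every leg follows the ramp

$$\beta(x)\propto\int_0^xe^{-1/[y(1-y)]}dy,\qquad\beta(1)=1.$$

Its derivatives vanish at both ends and obey $|\beta^{(j)}|\le C^j(j!)^2$.

We set $\varepsilon_0=2\epsilon|J_\uparrow(q_{\min})|$ with a fixed $\epsilon>0$, and require

$$
\big(\kappa^{2/3}+\epsilon^{2/3}\big)^{3/2}<\Lambda_\uparrow<1 . \tag{13}
$$

For every $\kappa<1$ this window is nonempty when $\epsilon$ is small.

The atoms start in $\psi_L$, the exact interacting $N$-particle ground state of the left well in the tail of the ion potential. Its one-body Hamiltonian is

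$$h_L=-\partial_z^2+V_w(z+q_0)+V_\downarrow(z)\,\Theta(-z-q_0/2),$$

with $\Theta$ the step function. The target $\psi_R$ is the mirror image of $\psi_L$.

### A. The Dynamical Evolution

Let $q_{\min}$ be large and $q_0$ larger still. For $s=\downarrow$, Eqs. (4) and (13) place the whole loop in region (c), so the branch returns to its starting point. For $s=\uparrow$, the five legs lie in regions (c), (a), (b), (a) and (c). This branch ends at the mirror image of its starting point.

The exact propagator $\hat U_s$ of Eq. (1) follows any regular branch along the loop. For a suitable phase $\vartheta$,

$$
\big\|\hat U_s\Psi_N[u_0(0),K_0(0)]-e^{i\vartheta}\Psi_N[u_0(T),K_0(T)]\big\|\le CT\delta_N, \tag{14}
$$

where

$$\delta_N=N^{-1/2}+\sqrt N\,e^{-c\sqrt\tau}.$$

The proof has two steps. The instantaneous pair $(u_0,K_0)$ has residuals of order $1/\tau$, and $r_1$ enters the many-body equation multiplied by $\sqrt N$. Appendix C corrects the pair, without changing its end points, so that both residuals become $O(e^{-c\sqrt\tau})$. Appendix D then constructs a state that solves the $N$-body equation up to $O(\delta_N)$. By unitarity, this error accumulates at most linearly in time.

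### B. Fidelity of the Process

The remaining influence of the spin and of the other well at the separation $q_0$ is measured by

$$
d=e^{-cq_0}+\sup_{|z|>q_0/2}|V_\uparrow(z)-V_\downarrow(z)| .
$$

Appendix E shows that the end states in Eq. (14) agree, up to phases, with $\psi_L$ or $\psi_R$ to within $C(N^{-1/2}+\sqrt Nd)$. The triangle inequality now gives the following statement.

**Main result.** *Assume (i) and (ii), and fix a compact subinterval of the window (13). For every sufficiently large $q_{\min}$ there are constants $C,c>0$ with the following property. For all $N\ge2$, all $\Lambda_\uparrow$ in the subinterval and all $q_0,\tau\ge C$, there are phases $\vartheta_\uparrow,\vartheta_\downarrow$ such that*

$$
\|\hat U_\uparrow\psi_L-e^{i\vartheta_\uparrow}\psi_R\|+\|\hat U_\downarrow\psi_L-e^{i\vartheta_\downarrow}\psi_L\|\le\Delta,
$$

$$
\Delta=C\left[\frac T{\sqrt N}+\sqrt N\big(Te^{-c\sqrt\tau}+d\big)\right]. \tag{15}
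$$

By linearity, any normalized state $\psi_L\otimes(a_\uparrow|\uparrow\rangle+a_\downarrow|\downarrow\rangle)$ evolves to within $\Delta$ of

$$
a_\uparrow e^{i\vartheta_\uparrow}|\psi_R\rangle|\uparrow\rangle+a_\downarrow e^{i\vartheta_\downarrow}|\psi_L\rangle|\downarrow\rangle . \tag{16}
$$

The modulus $\mathcal F$ of the overlap with this state therefore satisfies $1-\mathcal F\le\Delta^2/2$. At given $N$, the relative phase can be removed by rotating the ion spin. The one-body Uhlmann fidelities of Refs. [5,6] obey the same bound, because a partial trace cannot reduce a fidelity.

The polarization tail of a real ion does not depend on its spin [6]. If $V_\uparrow-V_\downarrow$ decays at least exponentially, we take $\tau=C'\ln^2N$ and $q_0=C'\ln N$ with $C'$ large. This gives

$$
T=O(\ln^3N),\qquad1-\mathcal F=O\!\left(\frac{\ln^6N}{N}\right). \tag{17}
$$

The two model potentials (3) differ by a tail of order $z^{-8}$. For them the choice $q_0=N^{1/9}$, with the same $\tau$, gives

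$$
T=O(N^{1/9}\ln^2N),\qquad1-\mathcal F=O(N^{-7/9}\ln^4N). \tag{18}
$$

In both cases the many-body fidelity tends to one.

## V. Experimental Implementation

The protocol needs two movable optical tweezers with adjustable depths. No waiting time has to be matched to a tunneling period. At fixed $g$, the same loop works for all $N$ for which $\Lambda_\uparrow$ lies in the chosen subinterval.

To illustrate the width of the window, take the values $\Lambda_\uparrow=0.68$ and $\Lambda_\downarrow=4.5$ found in Ref. [5] for the quartic trap. They correspond to $\kappa\approx0.15$. With $\epsilon=0.1$, Eq. (13) is satisfied for $0.36\le\Lambda_\uparrow<1$. This allows the atom number to vary by more than 45% in either direction.

The phases in Eq. (16) depend on $N$, so number fluctuations would hide the coherence. An echo removes this dependence. If $\hat P$ is the reflection $z\to-z$, the loop obeys $\hat H_s(T-t)=\hat P\hat H_s(t)\hat P$. Since $\hat H_s$ is real, it follows that $\hat U_s^{\mathsf T}=\hat P\hat U_s\hat P$. The ground states are real as well, and therefore

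$$\langle\psi_R|\hat U_\downarrow|\psi_R\rangle=\langle\psi_L|\hat U_\downarrow|\psi_L\rangle.$$

Thus $\hat U_\downarrow$ preserves $\psi_R$ with the same phase and error as $\psi_L$. The sequence of loop, spin flip and loop then produces

$$
e^{i(\vartheta_\uparrow+\vartheta_\downarrow)}\,|\psi_R\rangle\big(a_\uparrow|\downarrow\rangle+a_\downarrow|\uparrow\rangle\big) \tag{19}
$$

with an error of at most $2\Delta$. The loop phases have become a global factor for every $N$. Any relative phase imprinted on $\psi_L$ and $\psi_R$ between the loops can be read from the ion alone.

The result is asymptotic. We have not evaluated $C$, $c$ or the required $q_{\min}$, so Eq. (15) does not supply a numerical fidelity at $N=10$. Like Ref. [5], it assumes a static ion, zero temperature and no atom loss. Condition (i) concerns the bound levels of the model potential. Recombination into deeper molecular levels of a real ion must be slow on the time scale $T$.

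## VI. Conclusion

We have given a protocol that entangles an ion spin with the position of a condensate, and proved that its $N$-body fidelity tends to one in the full continuum model. For short-ranged spin dependence, the duration grows only as $\ln^3N$. The interaction that damps the timed tunneling oscillation here selects the final well. The loop tolerates a wide range of atom numbers, and an echo cancels the number-dependent phases. It remains to optimize the ramps at moderate $N$ and to include ion motion and temperature.

## Appendix A: Derivation of the tunneling amplitude

A partition of unity that separates the three potentials in $h_s(q,0)$ has localization error $O(q^{-2})$. By the min-max principle, the spectrum below any fixed negative energy converges, with multiplicity, to the levels of the two wells and of the ion. By (i), exactly two levels approach $E_0$.

The trial states $\phi(z-q)\pm\phi(z+q)$ have residuals $O(q^{-4})$. The doublet therefore consists of an even and an odd state with $\sqrt2\,\phi_{e,o}(q+x)\to\phi(x)$. Each has an energy $-k^2$ with $k=p+O(q^{-4})$.

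Let $y$ solve the stationary equation with $(y,y')=(1,0)$ or $(0,1)$ at $z=0$, and let $V$ be the total potential. Then $m=e^{-kz}y$ obeys

$$
m(z)=m_0(z)+\int_0^z\frac{1-e^{-2k(z-z')}}{2k}V(z')m(z')\,dz', \tag{A1}
$$

with $m_0=(1+e^{-2kz})/2$ or $(1-e^{-2kz})/2k$. Gronwall's inequality bounds $m$ uniformly in $q$.

For the ion alone and $k=p$, denote the limits of $m$ at infinity by $\alpha_e$ and $\alpha_o$. They are nonzero because $E_0$ is not an ion level. The transmission amplitude is $\mathcal T_s=1/(4p\alpha_e\alpha_o)$, and one iteration of Eq. (A1) gives the large-$p$ expansion quoted in Sec. II A.

For the full potential, set $z=q+x$ and let $q\to\infty$. The sum of $m_0$ and the ion term tends to $\alpha_{e,o}$. What remains is the Volterra equation of one well, whose unique bounded solution is $\alpha_{e,o}e^{-px}\phi(x)/Z$. Since $(k-p)q\to0$,

$$
\phi_e(0)\simeq\frac{Ze^{-pq}}{\sqrt2\,\alpha_e},\qquad\phi_o'(0)\simeq\frac{Ze^{-pq}}{\sqrt2\,\alpha_o}.
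$$

Integrating the Wronskian gives Herring's identity [16], $2J_s\int_0^\infty\phi_e\phi_o\,dz=\phi_e(0)\phi_o'(0)$. The integral tends to $1/2$, which proves Eq. (4).

## Appendix B: Construction of the regular branches

Put $\eta=2|J_\uparrow(q_{\min})|$. Along the loop, $J_s$, $\varepsilon$ and $\lambda$ are $O(\eta)$. All estimates in this appendix refer to $q_{\min}\to\infty$ and are uniform in $q\ge q_{\min}$. The parameters $(J_s,\varepsilon,\chi)/\eta$ stay in compact subsets of the regions of Sec. III. Hence

$$
A_0^2-B_0^2\ge c\eta^2,\qquad|A_0|\le C\eta . \tag{B1}
$$

*The orbital.* Let $h_0=h_s(q,0)$ and let $\bar E$ be the center of its doublet. Write $u=u_d+u_\perp$, with $u_d$ in the doublet, and $\mu=\bar E+\eta\tilde\mu$. The component of the stationary GP equation outside the doublet is

$$
(h_0-\bar E)u_\perp=-P_\perp(\varepsilon w_q+\lambda u^2-\eta\tilde\mu)u .
$$

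The operator on the left has a uniformly bounded inverse. For bounded $(u_d,\tilde\mu)$, contraction in $H^1$ gives $u_\perp=O(\eta)$, with derivatives of the same order.

In the basis $(\phi_e\mp\phi_o)/\sqrt2$, the operator $h_0-\bar E$ equals $-J_s\sigma_x$ and $w_q$ tends to $\sigma_z/2$. The on-site interaction integrals tend to $\int\phi^4$ and the mixed ones to zero. The doublet equation divided by $\eta$, together with the normalization, is therefore the two-mode problem of Sec. III up to an error $o(1)$ in $C^1$.

The Jacobian of that problem is invertible when $A_0+B_0\ne0$. By Eq. (B1) and the implicit function theorem, there is a unique nearby solution $u_0$. It is continuous along the loop.

*The excitation operator.* A unitary of the form $1+O(\eta)$ on $H^1$ maps the range of $Q$ to the orthogonal complement of $u_d$. It turns $A$ into $0\oplus(h_0-\bar E)P_\perp$ up to $O(\eta)$. Thus $A$ has a single eigenvalue near zero, and the rest of its spectrum stays a distance of order one away.

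Let $f_d$ be the unit vector in the doublet orthogonal to $u_d$. It satisfies $\|Af_d\|=O(\eta)$, $\langle f_d|A|f_d\rangle=A_0+o(\eta)$ and $\langle f_d|B|f_d\rangle=B_0+o(\eta)$. The small eigenvalue is therefore $A_0+o(\eta)$, with eigenvector $f=f_d+O(\eta)$. Since $\|B\|=O(\eta)$, the Schur complements of $A\pm B$ on $f$ are $A_0\pm B_0+o(\eta)$. By Eq. (B1), both operators have inverses of norm $O(1/\eta)$.

*The pair kernel.* Write $K=x\,f\otimes f+K_\perp$. The spectrum of $X\mapsto AX+XA$ consists of sums of two spectral values of $A$. On the complement of $f\otimes f$, condition (i) keeps these sums a fixed distance from zero. The inverse there is uniformly bounded from $H^{-1}$ to $H^1$.

Restriction to the diagonal is a bounded map from $H^1(\mathbb R^2)$ to $L^2(\mathbb R)$. The kernel of $B$ is thus $O(\eta)$ in $H^{-1}$. For bounded $x$, contraction gives $K_\perp=O(\eta)$. The remaining equation is

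$$
2A_0x+B_0(1+x^2)=o(\eta),
$$

where the error is $o(\eta)$ in $C^1$. The left side has the root

$$
x_0=-\frac{B_0}{A_0+\operatorname{sgn}(A_0)\sqrt{A_0^2-B_0^2}} .
$$

By Eq. (B1), $|x_0|\le1-c$, and the slope at this root has modulus $2\sqrt{A_0^2-B_0^2}\ge c\eta$. The root therefore persists, and the last map in Eq. (8) has an inverse of norm $O(1/\eta)$. This proves regularity.

We now fix $q_{\min}$ large enough for these arguments and for the small-$\lambda$ arguments of Appendix E. Later constants may depend on it, but not on $N$, $q_0$ or $\tau$.

## Appendix C: Derivation of the corrected path

We use a superadiabatic iteration with optimal truncation [17].

To work in a fixed space, take as unknown $x=(v,M)\in H^1(\mathbb R)\times H^1_{\rm sym}(\mathbb R^2)$, and set $u=v/\|v\|$ and $K=(Q\otimes Q)M$. Consider the equations

$$
\begin{aligned}
r_1+(\langle u_0|v\rangle-1)\,u&=0,\\
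r_2+(1-Q\otimes Q)(1-\nabla^2)(M-K)&=0 .
\end{aligned}\tag{C1}
$$

Applying $Q$ and $Q\otimes Q$ to the left sides recovers $r_1$ and $r_2$. It therefore suffices to make these left sides small in $H^{-1}$.

With a prime denoting $\tau\partial_t$, Eq. (C1) has the form $F(x)-\tau^{-1}G(x)x'=0$. Near $x_0=(u_0,K_0)$, the maps $F$ and $G$ are real analytic in $x$, $u_0$, $q$ and $\varepsilon$, with uniform radii and bounds. This follows because $H^1(\mathbb R)$ is an algebra, the restriction to the diagonal is bounded, and $V_w$ is Gaussian.

The derivative $\mathcal L=DF(x_0)$ is block triangular. Its diagonal blocks are the identity along $u_0$, the maps (8), and a compression of $1-\nabla^2$. Hence $\mathcal L^{-1}$ is uniformly bounded. By the analytic implicit function theorem, $x_0$ is locally analytic in the controls, with a uniform radius.

For functions of time we use the Gevrey norms [18]

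$$
|y|_\rho=\sum_{j\ge0}\frac{\rho^{2j}}{(j!)^2}\sup_t\|(\tau\partial_t)^jy\| .
$$

They are submultiplicative by the Leibniz rule. The inequality $(j+1)\sigma(\rho-\sigma)^j\le\rho^{j+1}$ gives

$$|y'|_{\rho-\sigma}\le\sigma^{-2}|y|_\rho. \tag{C2}$$

For $j\ge1$, the $j$th slow derivatives of the controls are bounded by $C^j(j!)^2$, uniformly in $q_0$. Composition with an analytic map preserves such bounds. For some fixed $\rho>0$, the norms of $x_0'$ and $\mathcal L^{\pm1}$ are therefore bounded. The $n$th Taylor coefficients of $F$ and $G$ at $x_0$ have norms at most $C^{n+1}$.

Starting from $x_0$, define

$$
x_{n+1}=x_n-\mathcal L^{-1}\big[F(x_n)-\tau^{-1}G(x_n)x_n'\big],\qquad0\le n\le m .
$$

Let $\rho_n=\rho\,[1-n/(2m)]$ and $d_n=|x_{n+1}-x_n|_{\rho_n}$. Then $d_0\le C/\tau$.

Suppose that $d_j\le2^{-j}d_0$ for $j<n$. The iterates up to $x_n$ then lie within $2d_0$ of $x_0$ in the norm $|\cdot|_{\rho_{n-1}}$. Subtract two consecutive steps. The terms without time derivatives contribute at most $Cd_0d_{n-1}$, because $1-\mathcal L^{-1}DF$ vanishes at $x_0$. By Eq. (C2), the other terms contribute at most $Cm^2\tau^{-1}d_{n-1}$.

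For $m=\lfloor c\sqrt\tau\rfloor$, with $c$ small and $\tau$ large, this gives $d_n\le d_{n-1}/2$ and closes the induction. The residual of $x_m$ is $\mathcal L(x_m-x_{m+1})$, of norm at most $C2^{-m}$. The corresponding pair $(u,K)$ thus satisfies

$$
\|r_j\|_{H^{-1}}+\|\partial_tr_j\|_{H^{-1}}\le Ce^{-c\sqrt\tau},\qquad j=1,2 . \tag{C3}
$$

It lies within $C/\tau$ of $(u_0,K_0)$, and its first two time derivatives are bounded in $H^1$. All time derivatives of the controls vanish at $t=0$ and $t=T$. By induction, $x_n-x_0$ vanishes there together with all its derivatives, so the end points are unchanged.

## Appendix D: Derivation of the many-body error bound

We may assume $T\delta_N\le1$, since Eq. (14) is otherwise trivial.

*Moving frame.* Equations (7) are covariant under $(u,K)\to(e^{i\varphi(t)}u,e^{2i\varphi(t)}K)$, which changes $\Psi_N$ only by a phase. We use this freedom to impose $\langle u|\dot u\rangle=0$. We then pass to the frame of Kato's parallel transport [19], generated by $|\dot u\rangle\langle u|-|u\rangle\langle\dot u|$. This replaces $Qhu$ by $Q(h-i\partial_t)u$.

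Below, $\partial_t$ acting on Fock-space objects is the derivative in this frame. All norms are evaluated in the laboratory frame at the instant considered.

Let $\mathcal N=\int\hat b^\dagger\hat b$, and let $\Pi$ project on $\mathcal N\le N$. Following Ref. [13], we eliminate the condensate mode through $\hat a^\dagger\hat a\to N-\mathcal N$ and $\hat b^\dagger\hat a\to\hat b^\dagger\sqrt{N-\mathcal N}$. Up to a real constant, the exact generator is $\mathcal H=\Pi(\mathcal B+\mathcal R)\Pi$, with

$$
\mathcal B=\int\hat b^\dagger A\hat b+\frac\lambda2\int\big(u^2\hat b^\dagger\hat b^\dagger+{\rm H.c.}\big)
$$

and

$$
\begin{aligned}
\mathcal R={}&\Big[\hat b^\dagger(r_1)\sqrt{N-\mathcal N}-g\,\hat b^\dagger(|u|^2u)\,\mathcal N\sqrt{N-\mathcal N}\\
&+\tfrac12\!\int\! u^2\hat b^\dagger\hat b^\dagger\Big(g\sqrt{(N-\mathcal N)(N-\mathcal N-1)}-\lambda\Big)\\
&+g\!\int\! u\,\hat b^\dagger\hat b^\dagger\hat b\,\sqrt{N-\mathcal N}+{\rm H.c.}\Big]+\frac g2\,\mathcal N(\mathcal N-1)\!\int\!|u|^4\\
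&-2g(\mathcal N-1)\!\int\!|u|^2\hat b^\dagger\hat b+\frac g2\!\int\!\hat b^\dagger\hat b^\dagger\hat b\hat b .
\end{aligned}
$$

Here $\hat b^\dagger(f)=\int f\hat b^\dagger$.

*Form bounds.* Put $\mathcal K=\int\hat b^\dagger(1-\partial_z^2)\hat b$ and $\|\xi\|_+^2=\langle\xi|\mathcal K+1|\xi\rangle$. Let $\|\cdot\|_-$ be the dual norm. For a state with $n$ excitations and any $\nu>0$, the inequality $|f(z)|^2\le\nu\|f'\|^2+C_\nu\|f\|^2$ yields

$$
\int\|\hat b(z)^2\xi\|^2dz\le n\,\langle\xi|\nu\mathcal K+C_\nu n|\xi\rangle . \tag{D1}
$$

In addition,

$$
\|\hat b(r_1)\xi\|\le\|r_1\|_{H^{-1}}\|\xi\|_+,\qquad
\Big|g\sqrt{(N-n)(N-n-1)}-\lambda\Big|\le C\lambda\,\frac{n+1}N .
$$

We apply the Cauchy-Schwarz inequality to each term, use Eq. (D1) wherever two annihilators act at the same point, and use $n\le N$. With $\nu$ small this gives

$$
\|\mathcal H\xi\|_-\le C\|\xi\|_+,\qquad\mathcal H\ge\tfrac12\mathcal K-C(\mathcal N+1). \tag{D2}
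$$

Every term of $\mathcal R$ carries either $\sqrt N r_1$ or a coefficient $O(N^{-1/2})$. Keeping the powers of $n$ in the same estimates, we obtain

$$
\|(\mathcal N+1)\Pi\mathcal R\Pi\,\xi\|_-\le C\delta_N\|(\mathcal N+1)^3\xi\|_+ . \tag{D3}
$$

A time derivative either acts on a coefficient or replaces one field $\hat b(z)$ by $-u(z)\hat b(\dot u)$. By Eq. (C3) and the $H^1$ bounds on $u$ and $\dot u$, the norm bounds in Eqs. (D2) and (D3) also hold for $\partial_t\mathcal H$ and $\partial_t\mathcal R$.

*Residual of the Gaussian state.* The state $\Phi$ of Eq. (6) obeys

$$
\hat b(z)\Phi=\hat b^\dagger\big(K(z,\cdot)\big)\Phi,\qquad
\langle\Phi|x^{\mathcal N}|\Phi\rangle=\det(1-x^2K^\dagger K)^{-1/2}.
$$

By regularity, the determinant expression is bounded for some fixed $x>1$. Together with $K,\dot K\in H^1$, the two identities bound $\|(\mathcal N+1)^j\Phi\|_+$ and $\|(\mathcal N+1)^j\partial_t\Phi\|_+$ for every $j$. The first identity also gives

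$$
(\mathcal B-i\partial_t)\Phi=\Big(\zeta+\tfrac12\iint r_2\hat b^\dagger\hat b^\dagger\Big)\Phi,\qquad
\zeta=\frac\lambda2\int\bar u^2K(z,z)\,dz .
$$

Choose a scalar $c_\Phi(t)$ with $i\dot c_\Phi=\zeta c_\Phi$ and $\|c_\Phi\Phi\|=1$ at $t=0$. The logarithmic derivative of $\|c_\Phi\Phi\|$ is $O(\|r_2\|_{H^{-1}})$, so this norm remains $1+O(T\delta_N)$. For $\xi=c_\Phi\Pi\Phi$, the residual $R=(\mathcal H-i\partial_t)\xi$ is

$$
R=\Pi\mathcal R\xi+\tfrac12c_\Phi\Pi\iint r_2\hat b^\dagger\hat b^\dagger\Phi-c_\Phi\Pi\mathcal B(1-\Pi)\Phi .
$$

Equations (D3) and (C3) control the first two terms. The moment bounds make the last term smaller than any power of $1/N$. Hence

$$
\|(\mathcal N+1)R\|_-+\|\partial_tR\|_-\le C\delta_N . \tag{D4}
$$

*Correction for the contact interaction.* The residual $R$ contains delta functions, so it cannot yet be used in a Hilbert-space estimate. By Eq. (D2), there is a constant $C_0$ such that

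$$\mathcal M\equiv\mathcal H+C_0(\mathcal N+1)\ge\tfrac12(\mathcal K+1).$$

Define $\xi_1=-\mathcal M^{-1}R$. Then $\partial_t\xi_1=-\mathcal M^{-1}[\partial_tR+(\partial_t\mathcal H)\xi_1]$, and Eq. (D4) gives

$$\|\xi_1\|_++\|\partial_t\xi_1\|_+\le C\delta_N.$$

We also need a bound on $\mathcal N\xi_1$. Let $W=(\mathcal N+n_0)^{1/2}$. Each part of $\mathcal H$ changes $\mathcal N$ by at most two and obeys the norm bound in Eq. (D2). Therefore $W\mathcal MW^{-1}-\mathcal M$ has norm at most $C/n_0$ from $\|\cdot\|_+$ to $\|\cdot\|_-$. For a fixed large $n_0$, the operator $W\mathcal MW^{-1}$ thus has a uniformly bounded inverse. Since $\mathcal K\ge\mathcal N$,

$$
\|(\mathcal N+1)\xi_1\|\le\|W\xi_1\|_+\le C\|WR\|_-\le C\delta_N .
$$

The corrected state satisfies

$$
(\mathcal H-i\partial_t)(\xi+\xi_1)=-C_0(\mathcal N+1)\xi_1-i\partial_t\xi_1 .
$$

The right side has Hilbert-space norm at most $C\delta_N$. Duhamel's formula for the exact unitary evolution bounds the accumulated error by $CT\delta_N$. Dropping $\xi_1$ and normalizing at the two end points adds an error of at most the same order. This proves Eq. (14).

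## Appendix E: Identification of the initial and final states

For large $q_0$, the operator $h_L$ has a simple lowest level with a uniform gap. The contraction arguments of Appendix B, now without a small eigenvalue, give a stationary pair $(u_L,K_L)$. It has $K_L=O(\lambda)$, and $A\ge c(1-\partial_z^2)$ on the range of $Q$.

*Comparison with the exact ground state.* For this static problem $r_1=0$, and all terms of $\mathcal H$ other than $\int\hat b^\dagger A\hat b$ are bounded by $C\lambda(\mathcal K+1)$. Hence $\mathcal H\ge c\mathcal K-C\lambda$ for small $\lambda$, with constants independent of $\lambda$.

The vacuum has zero expectation value, and $\mathcal K\ge1$ on its complement. By the min-max principle, $\mathcal H$ has exactly one eigenvalue below $c/2$, which belongs to $\psi_L$. Since $\zeta=O(\lambda^2)$, we have $\mathcal H-\zeta\ge c'(\mathcal K+1)$ on the complement of $\psi_L$.

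Equation (D4) becomes $\|(\mathcal H-\zeta)\xi\|_-\le CN^{-1/2}$. Pair this with the component $\xi_\perp$ orthogonal to $\psi_L$. We find $c'\|\xi_\perp\|_+^2\le CN^{-1/2}\|\xi_\perp\|_+$. Up to a phase, therefore,

$$
\|\Psi_N[u_L,K_L]-\psi_L\|\le CN^{-1/2}. \tag{E1}
$$

*Localization.* The orbital $u_L$ is a bound state at an energy near $E_0<0$, so it decays exponentially away from $-q_0$. For $K_L$ we use Agmon's method of exponential weights [20]. Put

$$\tilde h=h_L+2\lambda u_L^2-\mu+|u_L\rangle\langle u_L|\ge c(1-\partial_z^2),\qquad Y=\lambda|u_L\rangle\langle u_L^3|.$$

The pair equation then reads

$$
\tilde hK_L+K_L\tilde h=-B-K_LBK_L+YK_L+K_LY^{\mathsf T}.
$$

Test it against $e^{2\varrho(z)}K_L(z,z')$, where $\varrho=\nu\min(|z+q_0|,L)$ and $\nu$ is small. For $\tilde K=e^{\varrho}K_L$ this gives

$$
(c-C\nu^2)\|\tilde K\|_{H^1}^2\le C\lambda\|\tilde K\|_{H^1}+C\lambda\|\tilde K\|^2 .
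$$

For small $\lambda$, the norm of $\tilde K$ is thus bounded uniformly in the cutoff $L$. By symmetry, $K_L$ decays exponentially in both variables in the weighted $H^1$ sense.

*Comparison with the branches.* By this localization, $h_s(q_0,0)-h_L$ produces terms of norm $O(d)$ when applied to $u_L$ or $K_L$. The pair $(u_L,K_L)$ therefore solves the stationary equations for either spin up to $O(d)$. For large $q_0$ it lies in the uniqueness neighborhood of the left-trapped solution of Appendix B. The inverse bounds obtained there give

$$\|u_0(0)-u_L\|+\|K_0(0)-K_L\|\le Cd.$$

Rotate $u_L$ into $u_0(0)$ within their common plane. The angle is $O(d)$, and the second-quantized generator moves one atom into or out of the condensate. The state (6) therefore changes by at most $C\sqrt Nd$. The remaining change of the kernel is $O(d)$ and costs $Cd$ by the moment bounds.

Together with Eq. (E1), this places the initial state of either branch within $C(N^{-1/2}+\sqrt Nd)$ of $\psi_L$. By local uniqueness, the $\downarrow$ branch ends at its initial state and the $\uparrow$ branch at the mirror image of its initial state, up to a sign. This completes the proof of Eq. (15).
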